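# Closed exact Lagrangians are flexible when the Lee class is nonzero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a $C^0$-dense h-principle for closed exact Lagrangian embeddings in locally conformally symplectic manifolds of dimension at least 4. A closed connected totally real submanifold is a uniform limit of exact Lagrangian embeddings if and only if it is already exact Lagrangian or the Lee class is nonzero on it. This determines the smooth isotopy classes of closed connected exact Lagrangians in every twisted cotangent bundle with nonzero Lee class. We also weaken the hypothesis of Currier's criterion for the projection to be a simple homotopy equivalence.

## 1. Introduction

For a closed 1-form $\eta$, write $d_\eta a=da-\eta\wedge a$. Then
$$d_{\eta+dG}(e^Ga)=e^Gd_\eta a. \tag{1}$$
An *exact lcs manifold* is a triple $(X^{2n},\lambda,\eta)$ with $\eta$ closed and $\omega=d_\eta\lambda$ nondegenerate. An embedding $f:L^n\to X$ is *exact Lagrangian* if $f^*\lambda=d_{f^*\eta}h$ for some function $h$.

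Fix an almost complex structure $J$ compatible with $\omega$. A monomorphism $TL\to TX$ is *totally real* if its image contains no complex line. An embedding $f$ is *totally real* if $df$ is. It is *formally totally real* if $df$ is homotopic through monomorphisms to a totally real one.

For a closed 1-form $\beta$ on $M$, put $T^*_\beta M=(T^*M,\lambda_0,\pi^*\beta)$, where $\lambda_0$ is the canonical form and $\pi$ is the projection. We also write $\beta$ for $\pi^*\beta$. All the forms $d_{t\beta}\lambda_0$ are nondegenerate, so being formally totally real in $T^*M$ does not depend on $\beta$.

Unless stated otherwise, $L$ and $M$ are closed connected $n$-manifolds.

### Previous results

For $\beta=0$, the projection of a closed exact Lagrangian in $T^*M$ is a simple homotopy equivalence (Abouzaid–Kragh [AK]). Currier [C1, Theorems 1.1–1.3] proved three results about $T^*_\beta M$.

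1. For certain pairs $(M,\beta)$, with $M$ a product with a circle, there are exact Lagrangians with $\chi(L)\ne\chi(M)$, and exact Lagrangians without generating functions. He also gave examples of degrees 0 and 2 over $T^2$.
2. If $[\beta]\neq0$, then $[\beta]$ is nonzero on every closed exact Lagrangian.
3. Suppose the primitive $h$ is positive, and
$$\frac{\ln h(q,tp)-\ln h(q,p)}{\ln t}<1 \tag{2}$$
whenever $(q,p)$ and $(q,tp)$, $t>0$, are distinct points of $L$. Then the projection is a simple homotopy equivalence.

Rigidity results in lcs geometry based on generating functions appear in [CM, C2, BCS].

The closest flexibility results concern Lagrangians with Legendrian ends. Eliashberg and Murphy [EMu] proved an h-principle for $n\ge3$ in the presence of a loose negative end. Dimitroglou Rizell [DR] approximated totally real concordances in four-dimensional symplectizations by Lagrangian ones, after stabilizing the ends. In the symplectic case, uniform limits of closed Lagrangian embeddings are rigid under suitable hypotheses (Laudenbach–Sikorav [LS]). To my knowledge, no h-principle was known for closed Lagrangian embeddings in general lcs manifolds, or in $T^*_\beta M$.

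### New results

**Theorem A.** *Let $(X^{2n},\lambda,\eta)$ be an exact lcs manifold with $n\geq2$, and let $f:L\to X$ be a totally real embedding.*

1. *If $[f^*\eta]\neq0$ in $H^1(L;\mathbb R)$, an arbitrarily $C^0$-small smooth isotopy takes $f$ to an exact Lagrangian embedding $f'$. Moreover, $df'$ is homotopic to $df$ through totally real monomorphisms.*
2. *If $[f^*\eta]=0$ and $f$ is a uniform limit of exact Lagrangian embeddings, then $f$ is exact Lagrangian.*

Part 1 is the main result. Part 2, a short consequence of the existence of graph selectors, shows that its hypothesis is sharp.

It follows that Currier's necessary condition is the only non-formal obstruction in a twisted cotangent bundle.

**Theorem B.** *Let $n\ge2$ and $[\beta]\neq0$. An embedding $f:L\to T^*M$ is isotopic to an exact Lagrangian embedding in $T^*_\beta M$ if and only if it is formally totally real and $(\pi f)^*[\beta]\neq0$.*

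Call a map $L\to M$ *realized* if it is homotopic to the projection of an exact Lagrangian embedding in $T^*_\beta M$. The next two corollaries replace the examples of [C1] by statements valid for every nonzero Lee class.

**Corollary C.** *Let $M$ and $L$ be oriented, $n\ge 2$, and $[\beta]\neq0$.*

- (a) *If $n\geq4$ is even, a $\pi_1$-surjective map $g:L\to M$ is realized if and only if $TL\otimes\mathbb C\cong g^*TM\otimes\mathbb C$ and $\chi(L)=(\deg g)^2\chi(M)$.*
- (b) *If $n=3$, every $\pi_1$-surjective map is realized. Moreover, $L$ has an exact Lagrangian embedding in $T^*_\beta M$ if and only if $b_1(L)>0$.*
- (c) *If $n=2$, then $L$ has an exact Lagrangian embedding whose projection has degree $m$ if and only if $\chi(L)=m^2\chi(M)$.*
- (d) *For each such $(M,\beta)$, every integer is the degree of the projection of some closed connected oriented exact Lagrangian.*
- (e) *For $M=L(7,1)\#(S^1\times S^2)$, some exact Lagrangian projects by a homotopy equivalence that is not simple.*

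**Corollary D.** *Let $n\ge2$ and $[\beta]\ne0$. There are exact Lagrangian embeddings $M\to T^*_\beta M$, smoothly isotopic and arbitrarily $C^0$-close to the zero section, with no generating function quadratic at infinity. If $\chi(M)=0$, they can be chosen disjoint from the zero section.*

Chantraine and Murphy [CM] bound the number of intersections between the zero section and its Hamiltonian images from below by the rank of Novikov homology. Corollary D shows that this bound fails for exact Lagrangians smoothly isotopic to the zero section, for instance when $M=(S^1\times S^2)\#(S^1\times S^2)$.

Finally, "$<1$" in (2) can be replaced by "$\neq1$".

**Theorem E.** *Let $\beta$ be any closed 1-form, and let $L\subset T^*_\beta M$ be an exact Lagrangian with primitive $h>0$. If $\pi|_L$ is not a simple homotopy equivalence, there are points $(q,p),(q,tp)\in L$ with $t>1$ and $h(q,tp)=t\,h(q,p)$.*

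### Method

We write $f^*\lambda$ as a finite sum of terms $a\,dx$ and remove them one at a time, as in Nash's scheme [N]. Each term is removed by zigzags of two opposite signs. The use of such zigzags for Lagrangian approximation is inspired by [DR].

The new point is the following. A nonzero Lee class provides *closed* hypersurfaces carrying a positive function $b$ whose twisted differential has no zeros. Zigzags of amplitude $b$ along these hypersurfaces need no ends and create no double points. In the symplectic case this is impossible, since $b$ must have a critical point.

The proof of Theorem A(1) is elementary and does not use the theory of loose Legendrians.

## 2. Polarized embeddings

A *polarization* of an immersion $f:L\to X$ is a Lagrangian subbundle $P\subset f^*TX$ complementary to $df(TL)$. For example, any 1-form $\kappa$, viewed as an embedding $L\to T^*_\beta L$, is polarized by the vertical bundle.

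Fix a metric on $L$. Define $F_{f,P}:TL\to P$ by
$$\omega(F_{f,P}v,df\,w)=-\langle v,w\rangle .$$
The *class* of $(f,P)$ is the homotopy class of $F_{f,P}$ among monomorphisms $TL\to TX$ with Lagrangian image.

**Lemma 1.** *A totally real embedding $f$ has a polarization $P$ such that $F_{f,P}$ is homotopic to $df$ through totally real monomorphisms. If $f$ is Lagrangian, every polarization has this property.*

*Proof.* The complexification of $df$ is an isomorphism $TL\otimes\mathbb C\to f^*TX$. Write its polar decomposition as $US$, with $U$ unitary and $S$ positive Hermitian. The bundle $P=JU(TL)$ is Lagrangian, and
$$\omega(JUv,df\,w)=-\langle v,(\operatorname{Re}S)w\rangle .$$
Since $\operatorname{Re}S$ is positive definite, $P$ is a polarization and $F_{f,P}=JU(\operatorname{Re}S)^{-1}$. This map is homotopic through totally real monomorphisms to $JU$, then to $U$, and then to $US=df$.

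The last assertion holds because the Lagrangian complements of a Lagrangian subspace form an affine space. ∎

The next lemma extends the lcs Weinstein neighbourhood theorem (see [CM]) to polarized embeddings, by the same Moser argument.

**Lemma 2.** *Let $(f,P)$ be a polarized embedding, and put $\beta=f^*\eta$ and $\kappa=f^*\lambda$. There are a fibrewise convex neighbourhood $V$ of $\kappa(L)$ in $T^*L$, an open embedding $\Phi:V\to X$, and functions $G,H$ on $V$ such that*
$$\Phi\circ\kappa=f,\qquad \Phi^*\eta=\beta+dG,\qquad \Phi^*\lambda=e^G(\lambda_0+d_\beta H). \tag{3}$$
*The image under $d\Phi$ of the vertical polarization is homotopic to $P$ through polarizations of $f$.*

*Proof.* Put $\Gamma=\kappa(L)$. Choose a tubular neighbourhood map $\Psi:V\to X$ with $\Psi\circ\kappa=f$ and with the following vertical derivative along $\Gamma$: the vector $\xi\in T_q^*L$ goes to the vector of $P_q$ determined by $\omega(d\Psi\,\xi,df\,w)=\xi(w)$. We shrink $V$ when necessary.

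The closed form $\Psi^*\eta-\beta$ pulls back to zero on $\Gamma$. It therefore equals $dG_0$ with $G_0|_\Gamma=0$. Put $\lambda_1=e^{-G_0}\Psi^*\lambda$, so that $d_\beta\lambda_1=e^{-G_0}\Psi^*\omega$.

The forms $d_\beta\lambda_0$ and $d_\beta\lambda_1$ agree at every point of $\Gamma$. Indeed, both vanish on pairs of vertical vectors, both give $\xi(w)$ on $(\xi,d\kappa\,w)$, and both pull back to $d_\beta\kappa$ on $\Gamma$.

The form $\lambda_1-\lambda_0$ pulls back to zero on $\Gamma$. Hence there is a fibrewise affine function $H_0$, zero on $\Gamma$, such that
$$\nu=\lambda_1-\lambda_0-d_\beta H_0$$
vanishes at every point of $\Gamma$.

Put $\mu_t=\lambda_0+t\nu$. Near $\Gamma$, define $Y_t$ by $\iota_{Y_t}d_\beta\mu_t=-\nu$. This field vanishes on $\Gamma$, so its flow $\phi_t$ exists near $\Gamma$ for $0\le t\le1$. With $A_t=\int_0^t\beta(Y_r)\circ\phi_r\,dr$, we have $\phi_t^*\beta=\beta+dA_t$. The identity
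$$\mathcal L_Y\mu-\beta(Y)\mu=\iota_Yd_\beta\mu+d_\beta(\mu(Y))$$
and (1) give
$$\frac d{dt}\big(e^{-A_t}\phi_t^*\mu_t\big)=d_\beta\big(e^{-A_t}\,\mu_t(Y_t)\circ\phi_t\big).$$
Thus $e^{-A_t}\phi_t^*\mu_t-\lambda_0$ is $d_\beta$-exact. By (1), $\Phi=\Psi\circ\phi_1$ satisfies (3) with $G=G_0\circ\phi_1+A_1$.

Along $\Gamma$, the maps $d\phi_t$ preserve $d_\beta\lambda_0$. The images of the vertical bundle under $d\Psi\circ d\phi_t$ therefore give the required homotopy. ∎

## 3. Removing one term of $f^*\lambda$

A *cube* in $L$ is a smoothly embedded copy of $[0,1]^n$, with its coordinates. The following lemma is the only place where we use that the Lee class is nonzero.

**Lemma 3.** *Let $\beta$ be a closed non-exact 1-form on $L$, with $n\geq2$. Let $C$ be a cube and $x$ one of its coordinates. There is an embedded slab $Q=\Sigma\times[0,1]\subset L$, with $\Sigma$ a closed $(n-1)$-manifold, such that:*

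1. *$C=C'\times[0,1]$ for a cube $C'\subset\Sigma$, the coordinate $x$ is the projection to $[0,1]$, and the other coordinates of $C$ are those of $C'$;*
2. *there are a vector field $R$ on $\Sigma$ and a function $b>0$ on $Q$ with $(d_\beta b)(R)>0$ everywhere.*

*Proof.* Choose a simple closed curve with nonzero $\beta$-period. If its normal bundle is nontrivial, replace it by the boundary of a thin Möbius band of which it is the core. This doubles the period. The curve now has a tubular neighbourhood $S^1\times\mathbb R^{n-1}$.

Inside this neighbourhood take a collar $Q$ of $\Sigma=S^1\times S^{n-2}$ if $n\geq3$, or of $\Sigma=S^1\times\{0\}$ if $n=2$. Choose a cube $C'\subset\Sigma$. By the disc theorem, after reflecting a coordinate of $C'$ if necessary, an ambient isotopy of $L$ carries the parametrized cube $C'\times[0,1]$ to $C$. Move the tubular neighbourhood by this isotopy. This gives (1) and does not change the period.

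Let $s$ be the coordinate on $S^1$. After possibly reversing $s$, we have $\beta=-c\,ds+d\varphi$ on the tubular neighbourhood, with $c>0$. Take $R=\partial_s$ and $b=e^\varphi$. Then $d_\beta b=cb\,ds$. ∎

The next lemma is the usual Legendrian zigzag, in the form we need.

**Lemma 4.** *Let $I=(\frac18,\frac38)$. For every $\varepsilon>0$ there are smooth functions $y,p,z:[0,\frac12]\to\mathbb R$ such that:*

- (Z1) *$z'=py'$, $|p|<\varepsilon$, $z(0)=0$ and $z(\frac12)=1$;*
- (Z2) *$y(I)\subset I$, and outside $I$ we have $y(\tau)=\tau$ and $p=0$;*
- (Z3) *$y'$ has finitely many zeros, $p'\neq0$ at each of them, and $z'>0$ at all other points of $I$.*

*Proof.* Fix a smooth function $\rho\ge0$ that is positive exactly on $I$. Fix a nonzero bump function $\psi$, compactly supported in $I$, with $\tau\pm\psi(\tau)\in I$ for all $\tau\in I$. Put $y=\tau+\psi(\tau)\sin k\tau$.

As $k\to\infty$, we have $\max|y'|=O(k)$, while $E=\int\rho\,(y')^2$ is bounded below by a positive multiple of $k^2$. Choose $k$ so that $\max|\rho y'|<\varepsilon E$. Perturb $y$ slightly, in a compact subset of $I$, to make its critical points nondegenerate, and recompute $E$. Set
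$$p=\rho y'/E,\qquad z(\tau)=\int_0^\tau py'.$$
Then $z'=\rho\,(y')^2/E$. At a zero of $y'$ we have $p'=\rho y''/E\neq0$. ∎

Extend $y$ to $\mathbb R$ by $y(\tau+\frac12)=y(\tau)+\frac12$. Define $(p_+,z_+)$ to be $(p,z)$ on $[0,\frac12]$ and $(0,1)$ on $[\frac12,1]$. Extend these functions by
$$p_+(\tau+1)=p_+(\tau),\qquad z_+(\tau+1)=z_+(\tau)+1.$$
Finally put $p_-(\tau)=p_+(\tau-\frac12)$ and $z_-(\tau)=z_+(\tau-\frac12)$.

Then $z_\pm'=p_\pm y'$. Near an integer $k$ we have $y=\tau$, $p_\pm=0$ and $z_\pm=k$. On each interval $I+\frac k2$, one of $z_\pm$ is strictly increasing, while the other is constant and its companion $p_\mp$ vanishes.

**Proposition 5.** *Let $(f,P)$ be a polarized embedding with $n\ge2$ and $\beta=f^*\eta$ non-exact. Suppose*
$$f^*\lambda=d_\beta h+a\,dx+\theta,$$
*where $\theta$ is any 1-form, $x$ is a coordinate of a cube $C$, and $a$ is supported in the interior of $C$. Then there are a polarized embedding $(f',P')$ of the same class, a smooth map $g:L\to L$, and functions $h'$ and $W>0$ such that*
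$$f'^*\lambda=d_{f'^*\eta}h'+W\,g^*\theta. \tag{4}$$
*The embedding $f'$ is obtained from $f$ by an arbitrarily $C^0$-small isotopy. The map $g$ is arbitrarily $C^0$-close to the identity, satisfies $g^{-1}(C)=C$, and preserves the coordinates of $C$ other than $x$.*

*Proof.* Put $\kappa=f^*\lambda$. Take $V,\Phi,G,H$ from Lemma 2 and $Q,R,b$ from Lemma 3. For a large constant $K$, the functions $b_+=Kb+a$ and $b_-=Kb$ on $Q$ satisfy
$$b_\pm>0,\qquad (d_\beta b_\pm)(R)>0,\qquad b_+-b_-=a. \tag{5}$$

**Step 1: the construction.** Choose a small $\varepsilon>0$, the corresponding functions $y,p_\pm,z_\pm$, and a large integer $N$. For $0\le t\le1$ put $y_t(\tau)=(1-t)y(\tau)+t\tau$. For $(\sigma,\tau)\in Q$ define
$$g_t(\sigma,\tau)=\big(\sigma,\;y_t(N\tau)/N\big),$$
and define a covector at the point $g_t(\sigma,\tau)$ by
$$\xi_t(\sigma,\tau)=(b_-p_--b_+p_+)\,dx+\frac1N\Big[(y_t-z_+)\,d_\beta b_+-(y_t-z_-)\,d_\beta b_-\Big].$$
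Here and below, $y_t,p_\pm,z_\pm$ and their derivatives are evaluated at $N\tau$. The functions $b_\pm$ and the forms $dx$, $d_\beta b_\pm$ are evaluated at $g_t(\sigma,\tau)$.

Near $\partial Q$ we have $b_+=b_-$, $z_+=z_-$ and $p_\pm=0$. So $\xi_t=0$ there, and also $g_t=\mathrm{id}$. Extend $g_t$ by the identity and $\xi_t$ by zero, and set
$$e_t=\kappa\circ g_t+\xi_t:L\to T^*L.$$

Since $|y_t-z_\pm|\le1$, we have $|\xi_t|=O(\varepsilon+1/N)$. Also $\operatorname{dist}(g_t,\mathrm{id})=O(1/N)$. The constants do not depend on $\varepsilon,N,t$. Thus all the maps $e_t$ are as $C^0$-close to $\kappa$ as we wish. In particular, they take values in $V$.

**Step 2: each $e_t$ is an embedding.** Suppose two distinct points have the same image under $g_t$. By (Z2), they have the form $(\sigma,\tau_1)$ and $(\sigma,\tau_2)$, with $N\tau_1$ and $N\tau_2$ in the same interval $I+\frac k2$. Let $z_\pm$ be the function that increases on this interval. By (5),
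$$\big(e_t(\sigma,\tau_1)-e_t(\sigma,\tau_2)\big)(R)=\mp\frac{z_\pm(N\tau_1)-z_\pm(N\tau_2)}N\,(d_\beta b_\pm)(R)\neq0.$$
So $e_t$ is injective.

The kernel of $dg_t$ is nonzero only where $y_t'=0$, and there it is spanned by $\partial_\tau$. At such a point $N\tau$ lies in some $I+\frac k2$, and $\partial_\tau e_t$ is the vertical vector
$$\mp\big(Nb_\pm p_\pm'\,dx+z_\pm'\,d_\beta b_\pm\big). \tag{6}$$
If $y'\neq0$, then $z'_\pm>0$ by (Z3), so (6) is nonzero on $R$. If $y'=0$, then $z'_\pm=0$ and $p'_\pm\ne0$, so (6) is a nonzero multiple of $dx$. Hence $e_t$ is an immersion.

The map $e_1$ is a section of $T^*L$, so linear interpolation joins it to $\kappa$ through embeddings. Therefore $f'=\Phi\circ e_0$ is obtained from $f$ by a $C^0$-small isotopy. Put $g=g_0$. By Lemma 3(1), $g$ has the stated properties.

**Step 3: the term $a\,dx$ disappears.** Define
$$u=\frac1N\big[(y-z_+)b_+-(y-z_-)b_-\big]$$
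on $Q$. It vanishes near $\partial Q$, and we extend it by zero. We have $d\big(y(N\tau)\big)=N\,g^*dx$ and $d\big(z_\pm(N\tau)\big)=Np_\pm\,g^*dx$. Hence
$$d_{g^*\beta}u=g^*(a\,dx)+\xi_0\circ dg.$$
It follows that
$$e_0^*\lambda_0=g^*\kappa+\xi_0\circ dg=d_{g^*\beta}(u+h\circ g)+g^*\theta .$$
By (3) and (1), equation (4) holds with
$$W=e^{G\circ e_0},\qquad h'=W\,(u+h\circ g+H\circ e_0).$$

**Step 4: the new polarization.** Write $T^*Q=T^*\Sigma\times T^*[0,1]$. Call a map $e:L\to T^*L$ *adapted* if it equals $\kappa$ outside a compact subset of the interior of $Q$, and on $Q$ has the form
$$e(\sigma,\tau)=\big(\zeta(\sigma,\tau),\gamma_\sigma(\tau)\big),$$
where $\zeta(\sigma,\tau)\in T^*_\sigma\Sigma$ and each $\gamma_\sigma$ is an immersed curve in $T^*[0,1]$. Adapted maps are immersions. The section $\kappa$ is adapted. So is $e_0$, by the case $y'=0$ of (6).

For an adapted map, choose a line field $\ell(\sigma,\tau)$ transverse to $\gamma_\sigma'(\tau)$ and vertical near $\partial Q$. The space of such choices is contractible. Define
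$$P_e=(\text{vertical bundle of }T^*\Sigma)\oplus\ell$$
over $Q$, and let $P_e$ be vertical elsewhere.

The form $d\lambda_0$ vanishes on $P_e$. So does $\beta\wedge\lambda_0$, because it depends only on the projections of its arguments to $TL$, and $d\pi(P_e)$ has dimension at most one. Thus $P_e$ is Lagrangian.

Suppose $de(v+c\,\partial_\tau)\in P_e$ with $v\in T\Sigma$. Projecting to $T\Sigma$ gives $v=0$, and the choice of $\ell$ then gives $c=0$. So $P_e$ is a polarization. Put $P'=d\Phi(P_{e_0})$.

**Step 5: the class is unchanged.** We join $e_0$ to $\kappa$ through adapted maps. First deform $\xi_0$ linearly to $(p_--p_+)\,dx$. The maps stay adapted: at a zero of $y'$, the $\tau$-derivatives of the two $dx$-components are nonzero and have the same sign.

The resulting map has the form
$$(\sigma,\tau)\mapsto\kappa(\sigma,\gamma_1(\tau))+\gamma_2(\tau)\,dx, \tag{7}$$
where $\gamma=(y/N,\;p_--p_+)$ is an immersed plane arc. This arc has rotation number zero, since its zigzags occur in mirror-image pairs. By the Whitney–Graustein theorem, it is regularly homotopic in the strip, relative to its ends, to the straight segment. Formula (7) turns this into a homotopy of adapted maps ending at $\kappa$.

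Thus $(e_0,P_{e_0})$ has the same class in $T^*L$ as $\kappa$ with its vertical polarization. The inclusion $V\subset T^*L$ is a homotopy equivalence, so the classes also agree in $V$. The last assertion of Lemma 2 completes the proof. ∎

## 4. Proof of Theorem A

**Part 1.** Polarize $f$ by Lemma 1. A partition of unity gives
$$f^*\lambda=d_{f^*\eta}h+\kappa_1+\dots+\kappa_k,$$
where $h=0$ and each $\kappa_j$ is supported in the interior of a cube $C_j$. In the coordinates of $C_1$, write $\kappa_1=\sum_{i=1}^na_i\,dx_i$.

Apply Proposition 5 to $a_1\,dx_1$, with $\theta=\sum_{i\ge2}a_i\,dx_i+\sum_{j\ge2}\kappa_j$. If $g$ is close enough to the identity, the remaining terms keep their form:

- for $j\geq2$, the form $Wg^*\kappa_j$ is supported in the interior of $C_j$;
- for $i\geq2$, we have $Wg^*(a_i\,dx_i)=W(a_i\circ g)\,dx_i$, with support in the interior of $C_1$.

The new embedding is polarized. Its Lee class is nonzero, since it is isotopic to $f$. We can therefore repeat the step. After $n$ steps the term belonging to $C_1$ has disappeared. We then expand the current term belonging to $C_2$ in the coordinates of $C_2$, and continue.

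After $nk$ steps we obtain an embedding $f'$ with $f'^*\lambda=d_{f'^*\eta}h'$. The number of steps is fixed in advance and each isotopy is arbitrarily small, so the total isotopy is arbitrarily $C^0$-small.

The class of the polarized embedding never changes. Lemma 1, applied to $f$ and to $f'$, shows that $df$ and $df'$ are homotopic through totally real monomorphisms.

**Part 2.** We use the graph selector theorem of Amorim, Oh and Oliveira dos Santos [AOS, Theorem 1.2]. It states that for a closed exact Lagrangian $\Lambda$ in the ordinary cotangent bundle of a closed orientable manifold, there is a Lipschitz function $h$ on the base with $(q,dh(q))\in\Lambda$ for almost every $q$.

Write $\beta=f^*\eta=d\varphi$ and $\kappa=f^*\lambda$. By Lemmas 1 and 2, the section $\kappa$ is a uniform limit of exact Lagrangian embeddings in $T_\beta^*L$. Apply the map $(q,p)\mapsto(q,e^{-\varphi(q)}p)$. By (1), the section $\bar\kappa=e^{-\varphi}\kappa$ is a uniform limit of ordinary exact Lagrangian embeddings.

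Assume first that $L$ is orientable. The graph selectors $h_k$ of these embeddings satisfy $dh_k\to\bar\kappa$ in $L^\infty$. After adding constants, a subsequence converges uniformly to a function $h$. Then $dh=\bar\kappa$ weakly, so $h$ is smooth and $\bar\kappa$ is exact.

If $L$ is not orientable, apply this argument on the orientation cover and average the primitive over the deck group. In both cases $\kappa=d_\beta(e^\varphi h)$. ∎

**Remark.** Part 1 also gives Lagrangian approximations in a non-exact lcs manifold $(X,\omega,\eta)$, under the necessary condition that $f^*\omega$ be $d_{f^*\eta}$-exact. Indeed, $\omega$ is then $d_\eta$-exact on a tubular neighbourhood of $f(L)$.

## 5. Twisted cotangent bundles

We use two theorems of Gromov ([G, §2.4.5], [EMi, §§19.3–19.4]).

- (G1) Every totally real monomorphism $TL\to TX$ is homotopic, through such monomorphisms, to the differential of a totally real immersion.
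- (G2) Every formally totally real embedding is isotopic to a totally real embedding.

In (G2), the homotopy of $df$ is usually required to cover $f$. This can always be arranged by parallel transport for a complex connection.

### Proof of Theorem B

Sufficiency follows from (G2) and Theorem A(1). An embedding isotopic to a Lagrangian one is clearly formally totally real.

The necessity of $(\pi f)^*[\beta]\neq0$ is [C1, Theorem 1.2]. Here is a short proof. Let $\widetilde M$ be the cover corresponding to the kernel of $[\beta]:\pi_1M\to\mathbb R$. It is noncompact, and $\beta=d\varphi$ on it. An exact Lagrangian on which $[\beta]$ vanishes lifts to $T^*\widetilde M$. Multiplying the fibres by $e^{-\varphi}$ makes the lift an ordinary closed exact Lagrangian.

Its projection lies in the interior of a compact connected domain with nonempty boundary. Doubling this domain gives a closed exact Lagrangian in the cotangent bundle of a closed manifold, with non-surjective projection. This contradicts [AK]. ∎

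### Proof of Corollary C

A map that is $\pi_1$-surjective, or has nonzero degree, is injective on $H^1(\,\cdot\,;\mathbb R)$. For such maps, Theorem B leaves only the task of finding a formally totally real embedding. We use three standard facts.

*Whitney trick* [W]. Let $n\geq3$, let $L$ and $X$ be oriented, and let $j:L\to X$ be a self-transverse $\pi_1$-surjective immersion. Two double points can be cancelled by a regular homotopy if $n$ is odd, or if $n$ is even and their signs are opposite. Surjectivity lets us choose the Whitney circle to be null-homotopic. For odd $n$, exchanging the two sheets at a double point reverses its sign.

*Self-intersection formula.* Let $n$ be even. Let $j:L\to T^*M$ be a self-transverse totally real immersion of degree $m$, with $L$ oriented and possibly disconnected. Let $D(j)$ be its signed number of double points. Then
$$m^2\chi(M)-\chi(L)=2\epsilon_nD(j), \tag{8}$$
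where the sign $\epsilon_n$ depends only on $n$. This follows from $[j]\cdot[j]=e(\nu_j)+2D(j)$ and $[j]=m[M]$, because $J$ identifies the normal and tangent bundles of both $j$ and the zero section.

*Lagrangian surgery* [P]. A transverse double point of an oriented Lagrangian immersion can be replaced by a Lagrangian neck. For odd $n$, the neck can be chosen compatible with the orientation. For even $n$, this is possible for exactly one sign of double point. That sign is $-\epsilon_n$ by (8), since such a surgery preserves $m$ and lowers $\chi(L)$ by 2.

**(a)** A Lagrangian embedding gives the bundle isomorphism, and (8) gives the Euler characteristic. Conversely, the bundle isomorphism and (G1) give a totally real immersion $j$ with $\pi j\simeq g$. We may take it self-transverse. By (8), $D(j)=0$. The Whitney trick makes $j$ regularly homotopic to an embedding, and this embedding is formally totally real.

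**(b)** Oriented 3-manifolds are parallelizable, so $T(T^*M)$ is a trivial complex bundle. Let $X\subset T^*M$ be open and connected, and consider a $\pi_1$-surjective map $L\to X$. By (G1), it is homotopic to a self-transverse totally real immersion $j$.

If the number of double points is odd, add one by a local Whitney kink. This changes $dj$ over a ball by an element of $\pi_3(V_3(\mathbb R^6))$, where $V_3(\mathbb R^6)=SO(6)/SO(3)$. Both maps in
$$\pi_3(U(3))\to\pi_3(SO(6))\to\pi_3(V_3(\mathbb R^6))$$
are onto, because $\pi_3(SO(6)/U(3))=\pi_3(\mathbb{CP}^3)=0$ and $\pi_2(SO(3))=0$. So the new differential is still homotopic to a totally real monomorphism. The Whitney trick now gives a formally totally real embedding.

Taking $X=T^*M$ proves the first assertion. If $b_1(L)>0$, take $X$ to be a tubular neighbourhood of a loop with nonzero $\beta$-period, and use a map inducing a surjection $\pi_1L\to\mathbb Z$. Theorem B then gives an exact Lagrangian embedding. The necessity of $b_1(L)>0$ also follows from Theorem B.

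**(c) and (d)** Necessity in (c) follows from (8). Since an oriented surface is determined by its Euler characteristic, (8) also shows that sufficiency in (c) follows from (d). To prove (d), we may assume $m\geq0$, by reversing the orientation of $L$.

*Degree $m=0$.* A tubular neighbourhood of a loop with nonzero $\beta$-period is $S^1\times\mathbb R\times\mathbb C^{n-1}$. Its almost complex structure is homotopic to the product structure, because $SO(2n)/U(n)$ is simply connected. Apply Theorem B to the torus $S^1\times\{0\}\times(S^1)^{n-1}$.

*Degree $m\geq1$, $n$ odd.* Take $m$ graphs of exact forms in general position. They intersect pairwise. Surgery at all double points gives a connected oriented submanifold of degree $m$. It is Lagrangian for $d\lambda_0$, hence formally totally real.

*Degree $m\ge1$, $n\geq4$ even.* Let $L$ be the connected sum of $m$ copies of $M$, $k$ copies of $S^1\times S^{n-1}$, and $l$ copies of $S^2\times S^{n-2}$. Let $g$ fold the copies of $M$ onto $M$ and collapse the other summands. Then $g$ is $\pi_1$-surjective and has degree $m$.

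The bundles $TL$ and $g^*TM$ are stably isomorphic. Their complexifications are in the stable range, so they are isomorphic. We can choose $k,l\ge0$ so that
$$\chi(L)=m\chi(M)-2(m-1)-2k+2l$$
equals $m^2\chi(M)$. Now apply (a).

*Degree $m\geq1$, $n=2$.* Since $[\beta]\ne0$, the surface $M$ is not a sphere. If $M=(\mathbb R/2\pi\mathbb Z)^2$, use the embedding
$$(q_1,q_2)\mapsto(mq_1,q_2;\ \delta\cos q_1,\delta\sin q_1).$$
It is totally real for small $\delta>0$.

If $\chi(M)<0$, let $\alpha$ be the real part of a holomorphic 1-form with simple zeros. Perturb the graphs of $\alpha,2\alpha,\dots,m\alpha$ by small exact forms to remove triple points. Their union has $\binom m2|\chi(M)|$ double points. By (8), all of them have sign $-\epsilon_2$. Surgery gives a connected oriented surface of degree $m$ that is Lagrangian for $d\lambda_0$, and Theorem B applies.

**(e)** There is an orientation-preserving homotopy equivalence $L(7,2)\to L(7,1)$ with nonzero Whitehead torsion [Co]. Its connected sum with the identity of $S^1\times S^2$ is a homotopy equivalence. By the sum formula, its torsion is the image of the original torsion under the split injection $\mathrm{Wh}(\mathbb Z/7)\to\mathrm{Wh}(\mathbb Z/7*\mathbb Z)$. So it is not simple. It is realized by (b). ∎

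### Proof of Corollary D

Choose a 1-form $\kappa$ on $M$ with $d_\beta\kappa\not\equiv0$. If $\chi(M)=0$, choose it nowhere zero. Scale it down so that its graph is totally real and as close to the zero section as desired.

Theorem A gives exact Lagrangian embeddings $f_k\to\kappa$, all isotopic to the zero section. If $\kappa$ is nowhere zero, they eventually miss the zero section.

Suppose $f_k(M)$ has a generating function $F:M\times\mathbb R^r\to\mathbb R$, equal to a nondegenerate quadratic form in $v\in\mathbb R^r$ outside a compact set. Thus
$$f_k(M)=\{(q,\ \partial_qF-F\beta):\partial_vF(q,v)=0\}.$$
We use the Chaperon–Sikorav selector (see [PPS]). The minimax critical value $h_k(q)$ of $F(q,\cdot)$ is a Lipschitz function of $q$. Near a regular value of $\pi f_k$, the critical values of $F(q,\cdot)$ are finitely many smooth functions of $q$. On the set where $h_k$ agrees with one of them, their differentials agree almost everywhere. By Sard's theorem, it follows that $(q,d_\beta h_k(q))\in f_k(M)$ for almost every $q$.

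If this happened for infinitely many $k$, then $d_\beta h_k\to\kappa$ in $L^\infty$ along a subsequence. Since $d_\beta^2=0$ on distributions, we would get $d_\beta\kappa=0$, a contradiction. ∎

## 6. Proof of Theorem E

The idea of dividing by the primitive is Currier's [C1]. We apply it to the Lagrangian itself, which avoids extending $h$ to $T^*M$. Define
$$j:L\to T^*M,\qquad j(q,p)=\Big(q,\ \frac{p}{h(q,p)}+\beta_q\Big).$$
Since $\lambda_0|_L=dh-h\beta$, we have $j^*\lambda_0=d\ln h$.

The map $j$ is an immersion. Indeed, suppose $dj(v)=0$. Then $v$ is vertical, so $dh(v)=\lambda_0(v)+h\beta(v)=0$. Hence $dj(v)=v/h$, and $v=0$.

If $j$ were injective, it would be an ordinary exact Lagrangian embedding. By [AK], $\pi j=\pi|_L$ would then be a simple homotopy equivalence. So there are distinct points $(q,p),(q,p')\in L$ with
$$\frac p{h(q,p)}=\frac{p'}{h(q,p')}.$$
Put $t=h(q,p')/h(q,p)$. Then $p'=tp$ and $t\neq1$. Exchanging the two points if necessary gives $t>1$. ∎
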